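# A short self-contained proof of the reconstruction theorem for one-step thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixon, Bajwa and Calderbank showed that one-step thresholding followed by least squares reconstructs a randomly supported sparse signal from noisy measurements when the frame has the Strong Coherence Property. Their proof imports a support-recovery theorem and Tropp's theorem on random submatrices. We give a short proof from first principles. It uses no decoupling, Poissonization or noncommutative Khintchine inequality, and it quotes no concentration theorem. It also improves the constants, drops the upper bound on the worst-case coherence, and removes the logarithm from the sparsity hypothesis.

## 1. The theorem

### Setting

Let $F\in\mathbb C^{M\times N}$, $N\ge2$, have rank $M$ and unit columns $f_1,\dots,f_N$. Put
$$
H=F^*F-I,\qquad \mu=\max_{i,j}|H_{ij}|,\qquad \nu=\frac1{N-1}\max_i\Big|\sum_jH_{ij}\Big|,\qquad L=\log N .
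$$
Unmarked norms are Euclidean or spectral. Note that $\|F\|^2\ge N/M\ge1$. For an index set $S$, the matrix $F_S$ consists of the columns indexed by $S$. The vector $x_S$ is the restriction of $x$ to $S$, padded with zeros when needed.

Fix arbitrary nonzero numbers $\xi_1,\dots,\xi_K\in\mathbb C$, and let $\pi$ be a uniformly random permutation of $\{1,\dots,N\}$. The signal $x\in\mathbb C^N$ is
$$
x_{\pi_k}=\xi_k\quad(k\le K),\qquad x_{\pi_k}=0\quad(k>K). \tag{1}
$$
Its support $\mathcal K$ is a uniformly random $K$-set. This is the random-support model of [1, 2]; see Section 5. We observe $y=Fx+\varepsilon$, where $\varepsilon$ has independent $\mathcal{CN}(0,\sigma^2)$ entries and $\sigma>0$.

Fix $t\in(0,1)$ and set
$$
\lambda=\max\Big\{\frac{10\mu\|x\|\sqrt{2L}}{t},\ \frac{2\sigma\sqrt L}{1-t}\Big\}.
$$
This is the threshold of [1], since $\mathrm{SNR}=\|x\|^2/(M\sigma^2)$. *One-step thresholding* returns
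$$
S=\{j:|(F^*y)_j|>\lambda\},\qquad \hat x_S=F_S^\dagger y,\qquad \hat x=0\text{ off }S .
$$
Let $\mathcal T=\{j:|x_j|>2\lambda\}$. This is the set $\mathcal T_\sigma(t)\cap\mathcal T_\mu(t)$ of [1], and $x_{\mathcal T}$ is the best $|\mathcal T|$-term approximation of $x$.

**Theorem.** *Suppose that*
$$
\nu\le\frac{\mu}{\sqrt M}\qquad\text{and}\qquad K\le\frac{N}{1200\,\|F\|^2}.
$$
*Then, with probability greater than $1-9/N$, we have $\mathcal T\subseteq S\subseteq\mathcal K$ and*
$$
\|x-\hat x\|\ \le\ 4\sigma\sqrt{|S|L}+\sqrt6\,\|x_{\mathcal K\setminus S}\|\ \le\ 4\sigma\sqrt{KL}+\sqrt6\,\|x-x_{\mathcal T}\|. \tag{2}
$$

This contains the main theorem of Mixon, Bajwa and Calderbank [1, Theorem 15, "Reconstruction of sparse signals"], with the same algorithm and threshold.

| | Theorem 15 of [1] | Here |
|---|---|---|
| Worst-case coherence | $\mu\le1/(164L)$ | no condition |
| Average coherence | $\nu\le\mu/\sqrt M$ | the same |
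| Sparsity | $K\le N/((37e)^2L\lVert F\rVert^2)$ | $K\le N/(1200\lVert F\rVert^2)$ |
| Noise constant | $2/(1-e^{-1/2})\approx5.08$ | $4$ |
| Approximation constant | $1/(1-e^{-1/2})\approx2.54$ | $\sqrt6\approx2.45$ |
| Failure probability | $<10/N$ | $<9/N$ |

Our sparsity hypothesis is weaker for every $N\ge2$, because $(37e)^2\log2>7000$.

### Previous proofs

The proof of the theorem of [1] appears in [2, Theorem 4]. It combines a least-squares computation with two imported results.

1. The support-recovery theorem of Bajwa, Calderbank and Jafarpour [3, Theorem 5]. This rests on two martingale estimates, one on the support and one off it.
2. Tropp's bound [4] on $\|F_{\mathcal K}^*F_{\mathcal K}-I\|$. This rests on decoupling and the noncommutative Khintchine inequality.

The simplest proof I know of a bound of the second kind is due to Chrétien and Darses [6], who state it for real matrices. They pass to Bernoulli sampling, prove a tail-decoupling inequality using a fourth-moment bound for Rademacher chaos, and apply the matrix Chernoff inequality three times. The extensions by Ruetz and Schnass [7] and, in 2026, by Schnass [8] keep both the decoupling and the three concentration steps.

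### What is new

Two observations remove this machinery.

* **Only the large entries need a well-conditioned submatrix.** With high probability the algorithm selects only entries larger than $5\mu\sqrt{2L}\,\|x\|$. There are at most $1/(50\mu^2L)$ of these, so the columns of the corresponding submatrix of $H$ are deterministically short.
* **The upper triangle can be revealed one column at a time.** Write this submatrix as $U+U^*$, with $U$ strictly upper triangular in the order of sampling. Column $k$ of $U$ is a matrix determined by the past, applied to the $k$th sampled vector. After normalizing that matrix, a single exponential-moment recursion bounds $U$.

In addition, one symmetrization replaces both martingale estimates of [3].

The general techniques are not new. Symmetrization with a second sample goes back to Vapnik and Chervonenkis [9], and Barber [10] has a sharper form of the scalar tail bound inside Lemma 1. The trace-exponential method is due to Ahlswede and Winter [11]; see [12] for martingales. Lemma 2 is a rank-one consequence of the Golden–Thompson inequality, proved directly here. Up to constants, the statement of Lemma 3 is a case of [5, Theorem B]. Triangular parts of randomly reordered matrices are studied in [13], and splitting a vector into large and small entries is familiar from, for example, [14].

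To my knowledge, the proof of Lemma 3, the reduction of the theorem to the large entries, and the weaker hypotheses are new. No cited result is used in the proofs.

## 2. Interference

**Lemma 1.** *Suppose $\nu\le\mu/\sqrt M$ and $K\le\min\{M,N/2\}$. Define $x$ by (1) from any fixed $\xi\in\mathbb C^K$, with zero entries allowed. Then for every $\tau>0$,*
$$
\mathbb P\big\{\|Hx\|_\infty>(1+4\sqrt\tau)\,\mu\|\xi\|\big\}\le4Ne^{-\tau}.
$$

*Proof.* Assume $\mu\|\xi\|>0$, since otherwise $Hx=0$. Fix a row $i$ and write $H_{ij}=m+a_j$, where $m$ is the mean of the row. Then $|m|\le\nu$, $\sum_ja_j=0$ and $|a_j-a_l|\le2\mu$. With $s=\sum_k\xi_k$, we have
$$
(Hx)_i=ms+Z,\qquad Z=\sum_{k\le K}\xi_ka_{\pi_k},\qquad |ms|\le\nu\sqrt K\|\xi\|\le\mu\|\xi\|.
$$

Put $w_k=\xi_k-s/N$ for $k\le K$. Then
$$
\sum_kw_k=\frac{(N-K)s}N,\qquad \|w\|^2=\|\xi\|^2-\frac{2N-K}{N^2}|s|^2\le\|\xi\|^2 .
$$
Consider
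$$
Y=\sum_{k\le K}w_k\,(a_{\pi_k}-a_{\pi_{K+k}}).
$$
Given $\pi_1,\dots,\pi_K$, each $a_{\pi_{K+k}}$ has mean $-\frac1{N-K}\sum_{l\le K}a_{\pi_l}$. Therefore
$$
\mathbb E[Y\mid\pi_1,\dots,\pi_K]=\sum_{k\le K}\Big(w_k+\frac sN\Big)a_{\pi_k}=Z.
$$
Given instead the unordered pairs $\{\pi_k,\pi_{K+k}\}$, $k\le K$, the terms of $Y$ are fixed numbers of modulus at most $2\mu|w_k|$ multiplied by independent uniform signs. Jensen's inequality and $\cosh u\le e^{u^2/2}$ now give, for real $\theta$,
$$
\mathbb Ee^{\theta\operatorname{Re}Z}\le\mathbb Ee^{\theta\operatorname{Re}Y}\le\prod_k\cosh(2\theta\mu|w_k|)\le e^{2\theta^2\mu^2\|\xi\|^2}.
$$
By Markov's inequality with the optimal $\theta$, the event $\operatorname{Re}Z>\sqrt{8\tau}\,\mu\|\xi\|$ has probability at most $e^{-\tau}$. The same holds for $-\operatorname{Re}Z$ and $\pm\operatorname{Im}Z$. Outside these four events, $|Z|\le4\sqrt\tau\,\mu\|\xi\|$. A union bound over the $N$ rows finishes the proof. ∎

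## 3. Conditioning

**Lemma 2.** *If $A$ is positive semidefinite and $\|v\|\le1$, then*
$$
\operatorname{tr}e^{A+vv^*}\le\operatorname{tr}e^A+(e-1)\,v^*e^Av .
$$

*Proof.* Put $m_p=v^*A^pv$ for integers $p\ge0$. In an eigenbasis of $A$, with eigenvalues $\alpha_i\ge0$,
$$
m_0m_{p+q}-m_pm_q=\tfrac12\sum_{i,j}|v_i|^2|v_j|^2(\alpha_i^p-\alpha_j^p)(\alpha_i^q-\alpha_j^q)\ge0 .
$$
Since $m_0\le1$, it follows that $m_pm_q\le m_{p+q}$.

Expand $(A+vv^*)^r$ into words in $A$ and $vv^*$. A word with $j\ge1$ factors $vv^*$ has trace $m_{p_1}\cdots m_{p_j}$, where $p_1+\dots+p_j=r-j$. This is at most $m_{r-j}$. Hence
$$
\frac{\operatorname{tr}(A+vv^*)^r}{r!}\le\frac{\operatorname{tr}A^r}{r!}+\sum_{j=1}^r\frac1{j!}\,\frac{m_{r-j}}{(r-j)!}.
$$
Sum over $r\ge0$. ∎

**Lemma 3.** *Suppose $50n\mu^2L\le1$ and $1200\,n\|F\|^2\le N$. Let $B=\{\pi_1,\dots,\pi_n\}$ and $\delta=\|F_B^*F_B-I\|$. Then*
$$
\mathbb P\{\delta>1/2\}\le n/N^2 .
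$$

*Proof.* Assume $n\ge2$, since otherwise $\delta=0$. Order the columns of $F_B$ as $g_k=f_{\pi_k}$, and write $F_B^*F_B-I=U+U^*$ with $U$ strictly upper triangular. The first column of $U$ is zero. For $2\le k\le n$, its $k$th column is $\Phi_k^*g_k$, where
$$
\Phi_k=[\,g_1\ \cdots\ g_{k-1}\ \ 0\ \cdots\ 0\,]\in\mathbb C^{M\times n},\qquad 1\le\|\Phi_k\|^2\le1+\delta .
$$
Define
$$
v_k=\sqrt{50L}\;\frac{\Phi_k^*g_k}{\|\Phi_k\|},\qquad W_k=\sum_{j=2}^kv_jv_j^*,\qquad W_1=0 .
$$
Then $W_n\succeq\frac{50L}{1+\delta}UU^*$ and $\|U\|\ge\delta/2$. Since $\delta^2/(1+\delta)$ is increasing,
$$
\delta>\frac12\quad\Longrightarrow\quad\|W_n\|\ge\frac{50L\,\delta^2}{4(1+\delta)}>\frac{25}{12}L. \tag{3}
$$

Every entry of $\Phi_k^*g_k$ has modulus at most $\mu$, so $\|v_k\|^2\le50Ln\mu^2\le1$.

Let $\mathbb E_{k-1}$ denote expectation given $\pi_1,\dots,\pi_{k-1}$. These indices determine $\Phi_k$ and $W_{k-1}$, while $\pi_k$ is uniform on the $N-k+1$ unused indices. Since $N-n\ge1199\,n\|F\|^2$,
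$$
\mathbb E_{k-1}\,g_kg_k^*\preceq\frac{FF^*}{N-n}\preceq\frac{I}{1199\,n},
\qquad\text{and so}\qquad
\mathbb E_{k-1}\,v_kv_k^*\preceq\frac{50L}{1199\,n}\,I .
$$
Lemma 2 and the inequality $50(e-1)/1199<1/12$ give
$$
\mathbb E_{k-1}\operatorname{tr}e^{W_k}\le\Big(1+\frac L{12n}\Big)\operatorname{tr}e^{W_{k-1}} .
$$
Starting from $\operatorname{tr}e^{W_1}=n$, we obtain
$$
\mathbb Ee^{\|W_n\|}\le\mathbb E\operatorname{tr}e^{W_n}\le ne^{L/12}.
$$
By (3) and Markov's inequality, $\mathbb P\{\delta>1/2\}\le ne^{L/12-25L/12}=n/N^2$. ∎

## 4. Proof of the theorem

**The large entries.** Put $\eta=5\mu\sqrt{2L}$. Relabelling the $\xi_k$ does not change the law of $x$, so we may assume that $|\xi_k|>\eta\|\xi\|$ exactly when $k\le n$. The number $n\le K$ is deterministic, and summing squares gives
$$
50n\mu^2L=n\eta^2\le1 .
$$
Set
$$
B=\{\pi_1,\dots,\pi_n\}=\{j:|x_j|>\eta\|x\|\},\qquad r=x-x_B .
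$$
The vector $r$ also has the form (1), with $\xi_1,\dots,\xi_n$ replaced by zeros.

**The good event.** Consider the four inequalities
$$
\|Hx\|_\infty\le\eta\|x\|,\qquad \|Hr\|_\infty\le\eta\|r\|,\qquad \|F_B^*F_B-I\|\le\tfrac12,\qquad \|F^*\varepsilon\|_\infty\le2\sigma\sqrt L. \tag{4}
$$
The sparsity hypothesis gives $K\le M/1200\le\min\{M,N/2\}$. Apply Lemma 1 with $\tau=2L$, noting that $1+4\sqrt{2L}\le5\sqrt{2L}$. It shows that each of the first two inequalities fails with probability at most $4/N$.

By Lemma 3, the third fails with probability at most $n/N^2\le1/(2N)$. Each $f_j^*\varepsilon$ is $\mathcal{CN}(0,\sigma^2)$, so $\mathbb P\{|f_j^*\varepsilon|>u\}=e^{-u^2/\sigma^2}$. Hence the fourth fails with probability at most $N^{-3}$.

Thus (4) holds with probability greater than $1-9/N$. We assume (4) from now on; the rest of the argument is deterministic.

**The selected set.** By the definition of the threshold,
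$$
\lambda=t\lambda+(1-t)\lambda\ge2\eta\|x\|+2\sigma\sqrt L .
$$
Since $F^*y-x=Hx+F^*\varepsilon$, it follows that
$$
\|F^*y-x\|_\infty\le\lambda-\eta\|x\| .
$$
So $|x_j|>2\lambda$ implies $j\in S$, and $j\in S$ implies $|x_j|>\eta\|x\|$. That is,
$$
\mathcal T\subseteq S\subseteq B\subseteq\mathcal K. \tag{5}
$$

**The error.** If $S$ is empty, the first inequality of (2) is immediate. Otherwise, (4) and (5) show that $G=F_S^*F_S$ is invertible with $\|G^{-1}\|\le2$. The vector $x-x_S=x_{B\setminus S}+r$ vanishes on $S$, so
$$
\hat x_S-x_S=G^{-1}F_S^*\big(F(x-x_S)+\varepsilon\big)=G^{-1}\big(Hx_{B\setminus S}+Hr+F^*\varepsilon\big)_S .
$$
The last three inequalities of (4) bound the three terms:
$$
\|(Hx_{B\setminus S})_S\|\le\tfrac12\|x_{B\setminus S}\|,\qquad
\|(Hr)_S\|\le\sqrt n\,\eta\|r\|\le\|r\|,\qquad
\|(F^*\varepsilon)_S\|\le2\sigma\sqrt{|S|L}.
$$
Write $b=4\sigma\sqrt{|S|L}$ and $R=\|x_{\mathcal K\setminus S}\|$, so that $R^2=\|x_{B\setminus S}\|^2+\|r\|^2$. By Cauchy–Schwarz,
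$$
\|\hat x_S-x_S\|\le b+\|x_{B\setminus S}\|+2\|r\|\le b+\sqrt5\,R .
$$
The error off $S$ has norm $R$. Therefore
$$
\|x-\hat x\|^2\le(b+\sqrt5R)^2+R^2\le(b+\sqrt6R)^2 .
$$
This is the first inequality of (2). The second follows from (5). ∎

## 5. Remarks

**The Weak Restricted Isometry Property.** Lemma 1 also gives the other signal-processing result of [1], its Theorem 14. Suppose $\nu\le\mu/\sqrt M$, $N\ge128$ and $2KL\le\min\{\delta^2/(100\mu^2),M\}$. Take $\tau=8L$. Except with probability at most $4N^{-7}<4K/N^2$, a random permutation $x$ of a fixed $K$-sparse vector satisfies
$$
\big|\|Fx\|^2-\|x\|^2\big|=|x^*Hx|\le\sqrt K\,\|x\|\,\|Hx\|_\infty\le10\mu\sqrt{2KL}\,\|x\|^2\le\delta\|x\|^2 .
$$

**The signal model.** The statement in [1] says only that the support is uniformly random. Its authors identify this with randomly permuting the entries of a fixed vector [2, discussion after Definition 2], which is (1).

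The values cannot be chosen after seeing the support, even under the hypotheses of [1]. To see this, let $N=M+1$ be large and even, and let $u\in\{\pm1\}^N$ have sum zero. Take the frame with Gram matrix $(NI-uu^*)/M$. It is tight, with $\mu=1/M$ and $\nu=1/M^2$. If $x=u_{\mathcal K}$, then $|(F^*Fx)_j|=K/M$ for every $j\notin\mathcal K$. For $t=1/2$ and small $\sigma$, the threshold is $20\sqrt{2KL}/M$. So when $K>800L$, the inclusion $S\subseteq\mathcal K$ fails with probability tending to one as $\sigma\to0$.

**The role of $\mu$.** Small worst-case coherence is no longer a hypothesis, but it still governs the quality of the conclusion. A larger $\mu$ raises the threshold and can increase the term $\|x-x_{\mathcal T}\|$ in (2).
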